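\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Models of the Euclidean plane from four lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc and Dubouloz proved that $\R^2$ has infinitely many rational models
with $\Q$-acyclic complexification, up to birational diffeomorphism. We give
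a short proof of their theorem, including the model of Kodaira dimension $0$
and the infinite contractible families of Kodaira dimensions $1$ and $2$.
All our surfaces come from four general lines in the projective plane. They
are distinguished by their logarithmic plurigenera, which we obtain by
counting monomials.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An \emph{algebraic model} of a differentiable manifold $M$ is a smooth real
algebraic variety $X$ whose real locus $X(\R)$ is diffeomorphic to $M$.
Models are compared by means of \emph{birational diffeomorphisms}: real
birational maps which, together with their inverses, are defined at all real
points. Biswas and Huisman \cite{BH} showed that any two rational models of
a compact connected surface are related by such a map.

For the plane $\R^2$, Dubouloz and Mangolte \cite{DM} considered the models
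$S$ whose complexification is \emph{$\Q$-acyclic}, meaning that
$\tilde H_*(S_\C;\Q)=0$, and asked whether all of them are birationally
diffeomorphic to $\A^2_\R$. Blanc and Dubouloz gave the following negative
answer, in which $\kappa$ is the logarithmic Kodaira dimension.

\begin{theorem}[{\cite[Theorem 1]{BD}}]\label{thm:main}
The plane $\R^2$ has infinitely many rational models with $\Q$-acyclic
complexification, no two of which are birationally diffeomorphic. Each value
$\kappa=0,1,2$ is attained by a rational model with $\Q$-acyclic
complexification that is not birationally diffeomorphic to $\A^2_\R$. For
$\kappa=1$ and for $\kappa=2$, the rational models with contractible
complexification already form infinitely many classes.
\end{theorem}

The proof in \cite{BD} introduces an invariant $\kappa_\R$, the real Kodaira
dimension, and applies it to surfaces whose topology and Kodaira dimension
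are taken from earlier work. Further arguments then separate the members of
each family. For $\kappa=1$, the log-canonical fibration is identified by a
Zariski decomposition and its multiple fibres are compared. For $\kappa=2$,
the Bogomolov--Miyaoka--Yau inequality, the logarithmic minimal model program
and semi-ampleness show that birational diffeomorphisms between certain
surfaces of Miyanishi and Sugie are isomorphisms, and their boundary graphs
are then compared.

We avoid all of these steps by choosing surfaces on which the logarithmic
$m$-canonical forms can be written down. They correspond to the homogeneous
polynomials of degree $m$ in three variables with weighted order at least $m$
at three given points. The dimension $P_m$ of this space is preserved by
birational diffeomorphisms between our surfaces, and these numbers suffice to
tell them apart. Theorem~\ref{thm:main} is a consequence of the next
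statement, which also contains \cite[Theorem 2]{BD}.

\begin{theorem}\label{thm:precise}
There are affine rational models $Y$, $X_n$ and $Z_n$ $(n\ge2)$ of $\R^2$
with the following properties.
\begin{enumerate}
\item[\rm(1)] $Y_\C$ is $\Q$-acyclic and $\kappa(Y)=0$. One has $P_m(Y)=1$ if
$3$ divides $m$, and $P_m(Y)=0$ otherwise.
\item[\rm(2)] $X_{n,\C}$ is contractible and $\kappa(X_n)=1$. The quotient
$P_m(X_n)/m$ tends to $1-\frac1{n+1}-\frac1{n+2}$.
\item[\rm(3)] $Z_{n,\C}$ is contractible and $\kappa(Z_n)=2$. The least
$m\ge1$ with $P_m(Z_n)\ne\binom{m+2}2-3$ is $n+1$.
\end{enumerate}
All of them satisfy $\kappa_\R=\kappa$. None is birationally diffeomorphic
to another one, or to $\A^2_\R$.
\end{theorem}

The invariance of logarithmic pluricanonical forms is the idea of Blanc and
Dubouloz \cite[Lemma 2.11]{BD}. We reprove the case we need, using one
resolution in place of their factorisation of maps of pairs. The construction
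is the ``cutting of cycles'' of tom Dieck and Petrie \cite{tDP}, adapted to
real surfaces in \cite[\S2.2]{DM}. It is known to give contractible surfaces
of general type when applied to four lines (see \cite{tDP} and the
introduction of \cite{Ag}), and our computation of the complex topology
follows the method of \cite{Fu} and \cite[\S2.1]{Za}. Alexeev and Liu
\cite{AL} use blow-ups of the same four lines to find small log-canonical
volumes. The surface $Y$ is the real form of Fujita's $Y(3,3,3)$ that appears
in \cite{DM,BD}, and the $X_n$ fall under the classification of
\cite[Theorem 3.2]{DM}. Our contribution is thus not a new class of surfaces,
but the observation that, for suitable weights, an elementary count proves
the whole theorem. We do not reprove the rigidity of birational
diffeomorphisms obtained in \cite[\S4.1]{BD}, since it is no longer needed.

Section~\ref{sec:prelim} fixes notation and states the three classical facts
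that we quote. Section~\ref{sec:inv} proves the invariance of the
plurigenera. Section~\ref{sec:lines} describes the construction and applies
it to $Y$, and Section~\ref{sec:families} treats the two infinite families.

\section{Preliminaries}\label{sec:prelim}

Varieties are quasi-projective and geometrically integral. Points and
irreducible components of a real curve are always those of its
complexification. In topological statements, $X_\C$ stands for $X(\C)$ with
the Euclidean topology.

\subsection{Pairs and plurigenera}

A \emph{pair} $(V,B)$ consists of a smooth projective real surface $V$ and a
reduced real curve $B\subset V$, possibly empty, whose components are smooth
and whose singular points are nodes. For $m\ge1$ we put
\[
R_m(V,B)=H^0\bigl(V_\C,m(K_V+B)\bigr),\qquad P_m(V,B)=\dim_\C R_m(V,B).
\]
The non-zero elements of $R_m(V,B)$ are the rational $m$-canonical forms
$\omega$ with $\dv(\omega)+mB\ge0$. The Kodaira dimension $\kappa(V,B)$ is
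$-\infty$ if all these spaces vanish. Otherwise it is the largest dimension
of the image of a rational map defined by one of them. These numbers depend
only on $S=V\setminus B$ \cite{Ii}, and are also written $P_m(S)$ and
$\kappa(S)$.

On birational surfaces, we take the canonical divisors to be those of one
and the same rational $2$-form. Let $\tau\colon\hat V\to V$ be the blow-up of
a real point or of two conjugate points, with exceptional divisor $E$. We
call \emph{transform} of $B$ the curve $\hat B$ made of the strict transform
of $B$, together with $E$ if the centre consists of nodes of $B$. Then
$(\hat V,\hat B)$ is a pair, and $K_{\hat V}=\tau^*K_V+E$ gives
\begin{equation}\label{eq:blowup}
K_{\hat V}+\hat B=
\begin{cases}
\tau^*(K_V+B)&\text{if the centre lies on }B,\\
\tau^*(K_V+B)+E&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Three classical facts}

Besides textbook results on blow-ups and algebraic topology, we use the
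following.
\begin{enumerate}
\item[(F1)] If $C$ is a closed curve in a smooth connected complex surface
$M$, then $\pi_1(M\setminus C)\to\pi_1(M)$ is onto. Its kernel is normally
generated by meridians, one for each component of $C$ (see
\cite[\S2.1]{Za}).
\item[(F2)] (Smith) If a manifold, compact or not, has the $\Z/2$-homology of
a point, then so does the fixed locus of any smooth involution of it
\cite[Chapter III]{Br}.
\item[(F3)] (Fujita) A smooth $\Q$-acyclic complex algebraic surface is
affine \cite[\S2]{Fu}.
\end{enumerate}
The last fact serves only for the word ``affine'' in
Theorem~\ref{thm:precise}, and plays no role in Theorem~\ref{thm:main}.

\section{The plurigenera of open real surfaces}\label{sec:inv}

\begin{definition}
A pair $(V,B)$ is \emph{totally real} if every node of $B$ is real and every
component of $B$ has infinitely many real points. In particular, each
component is then defined over $\R$.
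\end{definition}

\begin{lemma}\label{lem:pullback}
Let $(V,B)$ and $(V',B')$ be totally real pairs and let
$\varphi\colon V\dashrightarrow V'$ be a real birational map. Suppose that,
with finitely many exceptions, the real points of $V\setminus B$ lie in the
domain of $\varphi$ and are sent into $V'\setminus B'$. Then
$\varphi^*R_m(V',B')\subseteq R_m(V,B)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Choose a composition $\tau\colon W\to V'$ of blow-ups of real points and of
pairs of conjugate points such that $\sigma=\varphi^{-1}\circ\tau\colon W\to V$
is a morphism. Let $\Delta\subset W$ be obtained from $B'$ by taking the
transform at each step. Then $\tau(\Delta)\subseteq B'$, and
$K_W+\Delta\ge\tau^*(K_{V'}+B')$ by \eqref{eq:blowup}.

The pair stays totally real at each step. Indeed, new components and nodes
appear only when a node is blown up. This node and its two branches are real,
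so the new component is a copy of $\PP^1_\R$ and its two nodes are real.

We claim that $\sigma_*\Delta\le B$. Otherwise some component $C$ of $\Delta$
is mapped by $\sigma$ onto a curve not contained in $B$. Since $C(\R)$ is
infinite, its image contains infinitely many real points of $V\setminus B$.
By hypothesis, some $q\in C(\R)$ then satisfies
$\tau(q)=\varphi(\sigma(q))\notin B'$, contradicting
$\tau(\Delta)\subseteq B'$.

For every non-zero $\omega\in R_m(V',B')$ we conclude that
\[
\dv(\varphi^*\omega)+mB\ \ge\ \sigma_*\bigl(\dv(\tau^*\omega)+m\Delta\bigr)
\ \ge\ \sigma_*\tau^*\bigl(\dv(\omega)+mB'\bigr)\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:invariance}
Let $(V,B)$ and $(V',B')$ be totally real pairs. If $V\setminus B$ and
$V'\setminus B'$ are birationally diffeomorphic, then $P_m(V,B)=P_m(V',B')$
for all $m\ge1$. If $V\setminus B$ is birationally diffeomorphic to
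$\A^2_\R$, then all the $P_m(V,B)$ vanish.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:pullback} to the map and to its inverse. For the second
assertion, take for $B'$ a real line in $V'=\PP^2_\R$, so that $K_{V'}+B'$
has degree $-2$.
\end{proof}

\begin{remark}\label{rem:kappaR}
Write an arbitrary smooth real surface as $S=V\setminus B$ for a pair
$(V,B)$, and let $B_\R$ be the union of the components of $B$ with infinitely
many real points. After blowing up the non-real nodes of $B_\R$, we may
assume that $(V,B_\R)$ is totally real. The real Kodaira dimension of
\cite{BD} is then $\kappa_\R(S)=\kappa(V,B_\R)$. Only finitely many real
points of $V\setminus B_\R$ lie outside $S$, so Lemma~\ref{lem:pullback}
shows that $\kappa_\R(S)$ is well defined and invariant under birational
diffeomorphisms. If $(V,B)$ itself is totally real, then
$\kappa_\R(S)=\kappa(S)$ by definition.
\end{remark}

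\section{Algebraic models obtained from four lines}\label{sec:lines}

\subsection{The construction and its plurigenera}

Let $L_i\subset\PP^2_\R$ be the line $\ell_i=0$, where
\[
\ell_0=x-z,\qquad \ell_1=x,\qquad \ell_2=y,\qquad \ell_3=y-z.
\]
No three of these lines are concurrent. Their union $L$ thus has six nodes
$p_{ij}=L_i\cap L_j$, and its dual graph is the complete graph on four
vertices. Note that
\[
p_{01}=[0:1:0],\qquad p_{12}=[0:0:1],\qquad p_{23}=[1:0:0].
\]

Let $a,b$ be coprime positive integers. The \emph{expansion of $p_{ij}$ with
weights $(a,b)$} is the following sequence of blow-ups, governed by Euclid's
algorithm. Take the affine coordinates $s=\ell_i/\ell$ and $t=\ell_j/\ell$,
where $\ell$ is a real linear form not vanishing at $p_{ij}$, and blow up the
origin. If $a=b=1$, stop. If $a<b$, repeat in the chart $(s,t/s)$ with
weights $(a,b-a)$. If $a>b$, repeat in the chart $(s/t,t)$ with weights
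$(a-b,b)$.

Each centre is a real node of the reduced preimage of $L$, and $p_{ij}$ gets
replaced by a chain of copies of $\PP^1_\R$ joining $L_i$ to $L_j$. The last
exceptional curve $E$ satisfies
\begin{equation}\label{eq:order}
\ord_E\Bigl(\sum c_{\alpha\beta}s^\alpha t^\beta\Bigr)
=\min\{a\alpha+b\beta\mid c_{\alpha\beta}\ne0\}.
\end{equation}
Indeed, for $a=b=1$ both sides are the multiplicity at the origin, and each
change of chart turns distinct monomials into distinct monomials without
changing their weights.

We now expand three nodes, each with its own weights: either
$(p_{01},p_{12},p_{23})$ or $(p_{12},p_{23},p_{31})$. Let
$\pi\colon V\to\PP^2_\R$ be the resulting morphism, $N$ the number of
blow-ups, and $E_1,E_2,E_3$ the last exceptional curves over the three nodes,
in the order listed. We set
\[
D=\pi^{-1}(L)_{\mathrm{red}},\qquad B=D-E_1-E_2-E_3,\qquad S=V\setminus B.
\]
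The surface $S$ is smooth and rational over $\R$, and the pair $(V,B)$ is
totally real. For either choice, the three remaining nodes form a spanning
tree of the dual graph of $L$. Removing $E_k$ cuts the $k$-th chain into two
possibly empty pieces, each attached to one of the lines. Hence $B$ is a
tree of $4+N-3=N+1$ smooth rational curves.

For a form $F\in\C[x,y,z]$ of degree $m$, let $v_k(F)=\ord_{E_k}(F/\ell^m)$,
where $\ell$ does not vanish at the $k$-th node. This number is given by
\eqref{eq:order}.

\begin{lemma}\label{lem:forms}
The space $R_m(V,B)$, with the rational map that it defines, is identified
with
\[
R_m=\{F\in\C[x,y,z]\text{ homogeneous of degree }m\mid v_k(F)\ge m
\text{ for }k=1,2,3\}.
\]
\end{lemma}

\begin{proof}
All the centres are nodes, so \eqref{eq:blowup} gives
$K_V+D=\pi^*(K_{\PP^2}+L)\sim\pi^*H$, where $H$ is a line. Therefore
$m(K_V+B)\sim\pi^*(mH)-m(E_1+E_2+E_3)$.
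\end{proof}

\subsection{Topology of the complex and real loci}

Let $G$ be the abelian group generated by $g_0,g_1,g_2,g_3$, subject to
$g_0+g_1+g_2+g_3=0$ and to one relation $ag_i+bg_j=0$ for each node $p_{ij}$
expanded with weights $(a,b)$.

\begin{lemma}\label{lem:pi1}
The fundamental group of $S_\C$ is isomorphic to $G$.
\end{lemma}

\begin{proof}
Put $U=(\PP^2\setminus L)_\C$. We first check the classical fact, due to
Zariski, that $\pi_1(U)$ is abelian. By (F1), it is a quotient of the
fundamental group of $U\setminus\{z=0\}=(\C\setminus\{0,1\})^2$, based at
$(2,2)$. This is a product of two free groups
$\langle g_0,g_1\rangle\times\langle g_2,g_3\rangle$, where $g_i$ is a
meridian of $L_i$, chosen so that $g_0g_1$ and $g_2g_3$ are the circles of
radius $2$ in the two factors. The loop
$\theta\mapsto(2e^{i\theta},2e^{i\theta})$ represents $g_0g_1g_2g_3$ and
bounds the disc $\{[1:1:z]\mid |z|\le\frac12\}\subset U$. So in $\pi_1(U)$
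the element $g_1=g_0^{-1}(g_2g_3)^{-1}$ commutes with $g_0$. Likewise $g_3$
commutes with $g_2$, and the group is abelian.

Along the class $\sum n_ig_i$, the function $\ell_i/\ell_0$ has winding
number $n_i-n_0$. It follows that $\pi_1(U)=\Z^4/\Z(1,1,1,1)$, and that these
winding numbers determine the class of a loop. For a meridian of $E_k$ they
are $v_k(\ell_i)-v_k(\ell_0)$, so its class is $\sum_i v_k(\ell_i)g_i$. This
is the left-hand side of the relation attached to the $k$-th node. Since
$S_\C\setminus U$ is the union of the three curves $E_k\setminus B$, the
lemma follows from (F1).
\end{proof}

\begin{proposition}\label{prop:topology}
If $G$ is finite of odd order, then $S$ is an affine model of $\R^2$ and
$S_\C$ is $\Q$-acyclic. If $G=0$, then $S_\C$ is moreover contractible.
\end{proposition}

\begin{proof}
We use integral coefficients and Lefschetz duality
$H_i(S_\C)\simeq H^{4-i}(V_\C,B_\C)$. The blown-up plane $V_\C$ and the tree
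of spheres $B_\C$ are both connected, have no odd cohomology, and have $H^2$
free of rank $N+1$. The cohomology sequence of the pair therefore gives
$H_3(S_\C)=H_4(S_\C)=0$ and an exact sequence
\[
0\to H_2(S_\C)\to\Z^{N+1}\to\Z^{N+1}\to H_1(S_\C)\to0.
\]
By Lemma~\ref{lem:pi1}, the group $H_1(S_\C)=G$ is finite. The middle map is
thus injective, and $H_2(S_\C)=0$. So $S_\C$ is $\Q$-acyclic, and $S$ is
affine by (F3). If $G=0$, then $S_\C$ is simply connected and acyclic, hence
contractible by the theorems of Hurewicz and Whitehead.

As $G$ has odd order, $S_\C$ has the $\Z/2$-homology of a point. By (F2)
applied to complex conjugation, so does the surface $S(\R)$. It is therefore
non-empty, connected and non-compact. Its fundamental group is then free, and
is trivial because $H_1(S(\R);\Z/2)=0$. Hence $S(\R)$ is diffeomorphic to
$\R^2$.
\end{proof}

\subsection{A model of Kodaira dimension $0$}

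Let $Y$ be the surface obtained by expanding each of $p_{12},p_{23},p_{31}$
with weights $(2,1)$.

\begin{proposition}\label{prop:kod0}
The surface $Y$ is an affine model of $\R^2$ with $\Q$-acyclic
complexification. Its plurigenus $P_m(Y)$ is $1$ if $3$ divides $m$ and $0$
otherwise. In particular, $\kappa(Y)=0$.
\end{proposition}

\begin{proof}
The first relation of $G$ eliminates $g_0$, and the others are $g_2=-2g_1$,
$g_3=-2g_2$ and $g_1=-2g_3$. So $G\simeq\Z/9$ and
Proposition~\ref{prop:topology} applies.

Write forms of degree $m$ in the variables $\ell_1,\ell_2,\ell_3$. By
\eqref{eq:order}, the space $R_m$ is spanned by the monomials
$\ell_1^\alpha\ell_2^\beta\ell_3^\gamma$ of degree $m$ such that
\[
2\alpha+\beta\ge m,\qquad 2\beta+\gamma\ge m,\qquad 2\gamma+\alpha\ge m.
\]
As $m=\alpha+\beta+\gamma$, these conditions say
$\alpha\ge\gamma\ge\beta\ge\alpha$, that is, $\alpha=\beta=\gamma=m/3$.
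\end{proof}

\section{Families of models of Kodaira dimensions $1$ and $2$}
\label{sec:families}

For $n\ge2$, we define $X_n$ and $Z_n$ by the following weights.
\[
\begin{array}{c|ccc}
 & p_{01} & p_{12} & p_{23}\\ \hline
X_n & (n,\,n+1) & (1,\,1) & (n+2,\,n+1)\\
Z_n & (n,\,n+1) & (n+2,\,n+1) & (n+2,\,n+1)
\end{array}
\]

\begin{lemma}\label{lem:contractible}
The surfaces $X_n$ and $Z_n$ are affine models of $\R^2$ with contractible
complexifications.
\end{lemma}

\begin{proof}
In $G$, put $h=g_2+g_3=-(g_0+g_1)$. The relations at $p_{01}$ and $p_{23}$
read $g_1=nh$ and $g_2=-(n+1)h$, so $h$ generates $G$. If $(a,b)$ are the
weights at $p_{12}$, the remaining relation is $\bigl(an-b(n+1)\bigr)h=0$.
The coefficient is $n-(n+1)=-1$ for $X_n$, and $(n+2)n-(n+1)^2=-1$ for $Z_n$.
Thus $G=0$, and Proposition~\ref{prop:topology} applies.
\end{proof}

\subsection{Kodaira dimension $1$}

\begin{proposition}\label{prop:kod1}
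We have $\lim_{m\to\infty}P_m(X_n)/m=1-\frac1{n+1}-\frac1{n+2}$ and
$\kappa(X_n)=1$.
\end{proposition}

\begin{proof}
Here $v_2$ is the multiplicity at $[0:0:1]$, so a form $F$ of degree $m$
satisfies $v_2(F)\ge m$ if and only if it involves only $x$ and $y$. The
variable $x=\ell_1$ has weight $n+1$ at $[0:1:0]$, and $y=\ell_2$ has weight
$n+2$ at $[1:0:0]$. By \eqref{eq:order}, a basis of $R_m$ is given by the
monomials
\[
x^\alpha y^\beta\qquad\text{with}\qquad \alpha+\beta=m,\quad
\alpha\ge\frac m{n+1},\quad \beta\ge\frac m{n+2}.
\]
Counting them gives the limit. It is positive, so the map defined by $R_m$ is
non-constant for large $m$. All these maps factor through
$[x:y:z]\mapsto[x:y]$, whence $\kappa(X_n)=1$.
\end{proof}

\subsection{Kodaira dimension $2$}

\begin{proposition}\label{prop:kod2}
The equality $P_m(Z_n)=\binom{m+2}2-3$ holds for $1\le m\le n$ and fails for
$m=n+1$. Moreover, $\kappa(Z_n)=2$.
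\end{proposition}

\begin{proof}
Let $I_m$ be the space of forms of degree $m\ge1$ that vanish at the three
coordinate points. It has dimension $\binom{m+2}2-3$ and contains $R_m$. All
six weights are at least $n$, so every $F\in I_m$ satisfies $v_k(F)\ge n$ for
$k=1,2,3$. Hence $R_m=I_m$ for $m\le n$. On the other hand, $F=(x-z)y^n$ lies
in $I_{n+1}$ but not in $R_{n+1}$, because $v_1(F)=n$.

Since $n\ge2$, the space $R_2=I_2$ is spanned by $yz,zx,xy$. It defines the
standard quadratic transformation, which is birational. So $\kappa(Z_n)=2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:precise}]
The surfaces $Y$, $X_n$ and $Z_n$ are rational by construction.
Lemma~\ref{lem:contractible} and Propositions~\ref{prop:kod0},
\ref{prop:kod1} and~\ref{prop:kod2} show that they are affine models of
$\R^2$ satisfying (1)--(3). They come from totally real pairs, so
$\kappa_\R=\kappa$ by Remark~\ref{rem:kappaR}. In particular, the three types
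are distinct up to birational diffeomorphism. Within each family, the
sequence $(P_m)_{m\ge1}$ determines $n$: for $X_n$ because the limit in (2)
is strictly increasing in $n$, and for $Z_n$ by (3). Finally, none of the
sequences is identically zero. Corollary~\ref{cor:invariance} now completes
the proof of Theorem~\ref{thm:precise}, and with it that of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
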